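# Primitivity of finitely generated linear groups over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an irreducible linear group over a number field be given by finitely many generating matrices. We show that its primitivity can be decided in deterministic polynomial time if the group is finite or absolutely irreducible, and in polynomial time with an oracle for factoring integers in general. We also prove that an irreducible complex linear group of large degree $d$ has at most $d^2-1$ coarsest systems of imprimitivity, and we determine when equality holds.

## 1 Introduction

A *system of imprimitivity* of an irreducible group $G\le \mathrm{GL}(V)$ is a decomposition $V=U_1\oplus\dots\oplus U_r$ with $r\ge2$ whose non-zero summands, the *blocks*, are permuted by $G$. The group is *primitive* if it has no such system. We call a system *coarsest* if $G$ acts primitively on its set of blocks. Every system can be turned into a coarsest one by merging blocks. Arguments about linear groups routinely begin by reducing to the primitive case, and this article shows how to carry out that reduction in polynomial time.

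**Previous work: primitivity testing.** Over finite fields, Holt, Leedham-Green, O'Brien and Rees [HLOR96] developed a practical primitivity test, and Detinko and Flannery [DF06] treated nilpotent groups. In characteristic zero, Rossmann [Ros11] gave a practical test for finite nilpotent groups. He then determined which of these groups occur as primitive linear groups over a given number field [Ros15]. His methods use the classification of finite nilpotent groups whose abelian normal subgroups are cyclic. We know of no earlier polynomial-time primitivity test, even a randomised one, for arbitrary finite subgroups of $\mathrm{GL}_d(\mathbf Q)$.

**Computing with infinite linear groups.** Finiteness [BBR93] and virtual solubility [Bea99] of finitely generated linear groups over number fields are decidable in polynomial time; see [DF19] for a survey of the area. Primitivity poses a different difficulty. A block stabiliser has index at most $d$, but a free group of rank two already has more than exponentially many subgroups of index $d$.

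**Counting systems of imprimitivity.** Wall conjectured that a finite group has fewer maximal subgroups than elements. This holds for soluble groups but fails in general. Cameron asked for a polynomial bound on the number of coarsest block systems of a transitive group of degree $n$, and Lucchini, Moscatiello and Spiga [LMS19] obtained $O(n^{3/2})$; see their article for the history. For linear groups, Korhonen and Li [KoL21] studied the uniqueness of non-refinable systems.

**Results.** Our main result, Theorem 6.1, is a deterministic polynomial-time primitivity test for all finitely generated irreducible linear groups over number fields. Both the degree and the field are part of the input. The test calls an oracle for factoring integers, which is not needed if the group is finite or absolutely irreducible. In the absolutely irreducible case it lists all coarsest systems, and it can be used to induce the given representation from a primitive one (Corollary 7.1). Removing the oracle, even for nilpotent subgroups of $\mathrm{GL}_4(\mathbf Q)$, would give a polynomial-time test for the splitting of rational quaternion algebras (Proposition 7.2).

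Theorem 3.1 answers the linear version of Cameron's question in large degree. An irreducible subgroup of $\mathrm{GL}_d(\mathbf C)$ has at most $d^2-1$ coarsest systems if $d$ is large or the group is soluble. The bound is attained whenever $d$ is a power of $2$.

Both theorems depend on the classification of finite simple groups. The exponents in our running times are very large, and we make no claim to practicality.

### Notation

Groups act on the right. For a group $H$ acting on a $K$-space $V$, we write $K[H]$ for the span of its image in $\operatorname{End}(V)$, and $\operatorname{End}_H(V)$ for the centraliser of $K[H]$. We regard $\operatorname{End}(V)$ as an $H$-module under conjugation. The letter $c$ denotes absolute constants, not always the same.

## 2 Background

All algorithms are deterministic and running times count bit operations. A number field is given by an irreducible rational polynomial. A subgroup of finite index is given by the permutations that the generators induce on its cosets, from which we obtain Schreier generators.

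**Algebras.** Given generators of a rational matrix algebra, we can compute a basis, the centre, the radical and, in the semisimple case, the simple components in polynomial time [FR85]. In particular, we can find the homogeneous components of a semisimple module. Radicals over $\mathbf F_p$ are also computable in polynomial time. Over $\mathbf F_q$, composition factors of modules and primitive idempotents of semisimple algebras can be found in time polynomial in $q$ and the input length [Rón90].

In characteristic zero, semisimplicity of finite-dimensional representations is preserved by tensor products (Chevalley) and by restriction to subgroups of finite index (Clifford and Maschke).

**Finite rational groups.** In polynomial time, we can decide if a finitely generated group $\Gamma\le\mathrm{GL}_n(\mathbf Q)$ is finite and, if so, conjugate it into $\mathrm{GL}_n(\mathbf Z)$ [BBR93]. Let $\Gamma$ be finite. Prime divisors of $|\Gamma|$ are at most $n+1$. Choose a basis of $\mathbf Q[\Gamma]$ consisting of short words $b_i$. Each $g\in\Gamma$ is determined by the integers $\operatorname{trace}(gb_i)\in[-n,n]$, so it has polynomial size. We may therefore evaluate straight-line programs in $\Gamma$.

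Let $N$ be the normal closure of some given elements. For any given $\Gamma$-module, we can find elements of $N$ spanning the enveloping algebra of $N$: adjoin products and conjugates for as long as the span grows. After adding a trivial summand to the module, these elements have the same fixed vectors and invariant subspaces as $N$. We call this *spinning*.

**Permutation groups.** Orders, membership, kernels, chief series, socles and their simple factors can be computed in polynomial time. So can a presentation on the given generators, with relators written as straight-line programs [KaL90, Ser03]. Hence we can find normal generators for the kernel of a given permutation action of a finite rational matrix group.

Let $\Gamma$ be a finite primitive permutation group. Its non-trivial normal subgroups are transitive. If its socle $M$ is abelian, then $M$ is minimal normal, regular and self-centralising, and the core-free maximal subgroups of $\Gamma$ are the complements of $M$. Otherwise, the socle has trivial centraliser and is a product of one or two minimal normal subgroups. If there are two, they are regular and isomorphic.

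We also use the following results.

- **(F1)** If $M$ is a faithful simple $\mathbf F_pX$-module for a finite group $X$, then $|\mathrm H^1(X,M)|<|M|$ [AG84]. If $X$ is soluble, then $\mathrm H^1(X,M)=0$.
- **(F2)** A finite group has at most $cr^{3/2}$ core-free maximal subgroups of index $r$ [LPS07, Thm 1.4 and the subsequent remark].
- **(F3)** A primitive permutation group of degree $r$ has composition length $O(\log r)$ [GPRV18].
- **(F4)** A finite non-abelian simple group $T$ is $2$-generated [AG84]. If $H$ is a core-free maximal subgroup of an almost simple group with socle $T$, then $H\cap T$ is non-trivial [AS85] and $4$-generated [BLS13].
- **(F5)** If a simple group of Lie type of rank $l$ over $\mathbf F_q$ has a non-trivial complex representation of degree $n$, then $q^l\le n^c$ [LS74].

**Indices of simple algebras.** The *degree* of a simple algebra is the square root of its dimension over its centre. Its *index* is the degree of the underlying division algebra. The next lemma is essentially contained in [IR93] and [NS09]. We recall the argument to show that it needs no factorisation of polynomials over finite fields.

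**Lemma 2.1.** *Given a simple $\mathbf Q$-algebra $A$ and a list of rational primes including all those above which $A$ ramifies, we can compute the index of $A$ in polynomial time.*

*Proof.* The index is the least common multiple of the local indices [Rei75, §32]. Let $A$ have degree $k$ and centre $Z$. Suppose that $Z$ has $s$ real places, of which $a$ ramify in $A$. The rational trace form of $Z$ has signature $s$, and the reduced trace form of $A$ over $\mathbf Q$ has signature $k(s-2a)$. This determines $a$.

Let $p$ be a listed prime. Start with any order $\Lambda$, and repeatedly replace it by the left order of the preimage of $\operatorname{rad}(\Lambda/p\Lambda)$. All these orders lie between the first one and its trace dual. The process therefore stabilises in polynomial time, at an order which is hereditary at $p$ [Rei75, §§39–40].

The semisimple quotient of $\Lambda/p\Lambda$ is now a product of matrix algebras. The centre of a factor belonging to a prime $\mathfrak p$ of $Z$ has degree $m_{\mathfrak p}$ over the residue field of $\mathfrak p$, where $m_{\mathfrak p}$ is the local index. Let $C$ be the centre of this quotient. Let $C_0\subset C$ be the image of the centre of $\Lambda$, which is the product of the residue fields.

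In a product of finite fields, the elements $x^{p^f}-x$ generate the sum of those factors whose degree does not divide $f$. Linear algebra thus yields the identity element $\varepsilon_f(C)$ of the sum of the factors of degree $f$, and likewise $\varepsilon_f(C_0)$. The $m_{\mathfrak p}$ are the ratios $f'/f$ with $\varepsilon_f(C_0)\varepsilon_{f'}(C)\neq0$. ∎

Factoring the discriminant of any order provides a suitable list. If $A$ is a simple component of $K[H]$ for a number field $K$ and a finite group $H\le\mathrm{GL}_d(K)$, then $A$ is unramified above primes not dividing $|H|$. In that case, the primes up to $d\,|K:\mathbf Q|+1$ suffice.

## 3 Coarsest systems of imprimitivity

The aim of this section is the following bound. Finite generation is not assumed.

**Theorem 3.1.** *There is an absolute constant $d_0$ with the following property. Let $G\le\mathrm{GL}_d(\mathbf C)$ be irreducible, and suppose that $d\ge d_0$ or that $G$ is soluble. Then $G$ has at most $d^2-1$ coarsest systems of imprimitivity. Equality holds if and only if $G/\mathrm Z(G)$ is an elementary abelian $2$-group.*

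### 3.1 Blocks and centralisers

**Lemma 3.2.** *Let $G\le\mathrm{GL}(V)$ be irreducible of degree $d$ over a field $K$ of characteristic zero. Let $H<G$ have finite index $r$, and let $U\ne0$ be a $KH$-submodule of $V$.*

1. *We have $\dim U\ge d/r$. Equality holds if and only if $U$ is a block with stabiliser $H$ in a system of imprimitivity.*
2. *If equality holds and $G$ is absolutely irreducible, then $U$ is absolutely simple and is a homogeneous component of the $KH$-module $V$.*

*Proof.* The $r$ translates of $U$ by a transversal span $V$, which gives (1). In the case of equality, $V$ is induced from $U$, so $\operatorname{Hom}_H(U,V)\cong\operatorname{End}_G(V)$. In (2), this space has dimension one. ∎

**Lemma 3.3.** *Let $G\le\mathrm{GL}(V)$ be irreducible over $\mathbf C$, and let $Y'\le Y$ be normal subgroups of $G$. Put $B=\operatorname{End}_Y(V)$ and $B'=\operatorname{End}_{Y'}(V)$. If $B\ne B'$, then $\dim B'\ge2\dim B$.*

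*Proof.* By Clifford's theorem, $B\cong\mathrm M_e(\mathbf C)^t$, and $G$ permutes the $t$ central primitive idempotents $\varepsilon$ transitively. Hence each $\varepsilon(B'/B)$ is a non-zero $B$-bimodule. It has dimension at least $e^2$, so $\dim B'/B\ge te^2$. ∎

### 3.2 Proof of Theorem 3.1

We may assume that $d\ge2$. In this proof, a *kernel* is the kernel of the action of $G$ on the blocks of a coarsest system. By Lemma 3.2, a subgroup of index $r$ is the stabiliser of at most $r$ blocks. Each such block belongs to exactly one system, which has $r$ blocks. We obtain:

> $(*)$ The number of coarsest systems with $r$ blocks and kernel $N$ is at most the number of core-free maximal subgroups of index $r$ in $G/N$.

**Abelian socles.** As in the theory of crowns (cf. [LMS19]), we group the kernels $N$ with $\operatorname{soc}(G/N)$ abelian according to the isomorphism type $M$ of this $G$-module. Fix a type $M$ that occurs, and put
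$$r=|M|,\qquad q=|\operatorname{End}_G(M)|,\qquad C=\mathrm C_G(M),\qquad b=\dim\operatorname{End}_C(V).$$
For each kernel $N$ of type $M$, the socle of $G/N$ is $C/N$. Let $D_M$ be the intersection of these kernels. Then $C/D_M\cong M^u$ for some $u\ge1$. Kernels of type $M$ give maximal submodules of $M^u$, so there are at most $f=(q^u-1)/(q-1)$ of them.

The group $C/N$ permutes the projections onto the blocks regularly. Each of its characters therefore occurs on an invertible linear combination of these projections. As $N$ varies, these characters generate the character group of $C/D_M$. Taking products, we see that every character of $C/D_M$ occurs on an invertible element of $\operatorname{End}_{D_M}(V)$. All weight spaces thus have dimension $b$. Let $E_M$ be the sum of the non-trivial weight spaces, so that
$$\dim E_M=b(r^u-1).$$

On every simple $G$-submodule of $E_M$, the image of $C$ is isomorphic to a non-zero power of $M$. Suppose that this simple module also occurs in $E_{M'}$, where $M'\not\cong M$. Then the images of $C$ and $C'=\mathrm C_G(M')$ intersect trivially, so they commute. This forces $C'\le C$, which is impossible since the image of $C'$ is non-trivial. The $E_M$ therefore have no common constituents and no trivial ones, and
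$$\sum_M\dim E_M\le d^2-1.\tag{3.1}$$

Call $M$ *exceptional* if $u=1$ and $\mathrm H^1(G/C,M)\ne0$. Let $s_M$ be the number of coarsest systems of type $M$. We claim that
$$s_M\le\tfrac45\dim E_M\quad\text{if $r\ge3$ and $M$ is not exceptional.}\tag{3.2}$$
Since $q\le r$, we have $f/(r^u-1)\le1/(r-1)$. For $u\ge2$, we even have $f/(r^u-1)\le(q+1)/(r^2-1)$.

Suppose that $b=1$. For a kernel $N$ of type $M$, the algebra $\operatorname{End}_N(V)$ has dimension $r$, so it is spanned by the projections onto the blocks. Thus $N$ determines the system and
$$s_M\le f\le \dim E_M/(r-1).\tag{3.3}$$

Suppose that $b\ge2$, and put $h=|\mathrm H^1(G/C,M)|$. The socle of $G/N$ has at most $rh$ complements, so $s_M\le frh$ by $(*)$. If $h=1$, then $s_M/\dim E_M\le r/(2r-2)\le3/4$. If $h>1$, then $u\ge2$. Both $h$ and $r$ are powers of $q$, so (F1) gives $h\le r/q$ and $r\ge4$. Hence
$$\frac{s_M}{\dim E_M}\le\frac{q+1}{2q}\cdot\frac{r^2}{r^2-1}\le\frac34\cdot\frac{16}{15}=\frac45.$$
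This proves (3.2).

**The remaining systems.** Call a kernel, and each system with that kernel, *exceptional* if its type is exceptional or its quotient has non-abelian socle. A soluble group has no exceptional kernels.

Choose kernels $N_1,N_2,\dots$ for as long as their intersections decrease strictly. If $N_1\cap\dots\cap N_i\not\le N_{i+1}$, then this intersection moves the blocks of a system with kernel $N_{i+1}$. Its centraliser in $\operatorname{End}(V)$ therefore grows at the next step. By Lemma 3.3, the intersection $D$ of all kernels is reached after at most $2\log_2d$ steps. Each successive quotient is isomorphic to a normal subgroup of some $G/N_i$. By (F3), $G/D$ has composition length $O(\log^2d)$.

A kernel with non-abelian socle is the centraliser of a chief factor of $G/D$, or the intersection of two such centralisers. A kernel of exceptional type $M$ equals $D_M$. There are thus $O(\log^4d)$ exceptional kernels. Since $\sum_{r\mid d}r^{3/2}=O(d^{3/2})$, it follows from $(*)$ and (F2) that there are $O(d^{3/2}\log^4d)$ exceptional systems.

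**Conclusion.** Let $D_2$ be the intersection of the kernels of index $2$, with $D_2=G$ if there are none. Put $a=\dim\operatorname{End}_{D_2}(V)-1$. For $r=2$ we have $C=G$ and $b=1$. By (3.3), there are at most $a$ systems with two blocks.

If $D_2$ is not scalar, then $a\le d^2/2-1$ by Lemma 3.3. By (3.1) and (3.2), the number of non-exceptional systems is at most
$$a+\tfrac45(d^2-1-a)\le\tfrac9{10}d^2-1.$$
If $d$ is large or $G$ is soluble, the total is therefore less than $d^2-1$.

If $D_2$ is scalar, then $G/\mathrm Z(G)$ is an elementary abelian $2$-group.

Finally, let $G/\mathrm Z(G)$ be an elementary abelian $2$-group. Every coarsest system has two blocks, so there are at most $a\le d^2-1$ of them. Coset representatives of $\mathrm Z(G)$ afford distinct characters under conjugation. They thus form a basis of $\operatorname{End}(V)$. A non-central representative $g$ has scalar square and conjugates $\pm g$, so its two eigenspaces form a system. This gives $d^2-1$ distinct systems. ∎

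## 4 From matrices to permutations

To search for block stabilisers, we need to convert certain finite matrix groups into permutation groups. Beals and Babai [BB93] did this by a randomised method. We prove the deterministic statement that we need.

**Proposition 4.1.** *Given a finite group $\Gamma\le\mathrm{GL}_n(\mathbf Q)$, we can compute in polynomial time a permutation action of $\Gamma$ whose kernel centralises every abelian normal subgroup of $\Gamma$ and contains no non-abelian minimal normal subgroup of $\Gamma$.*

We deduce this from two lemmas. The second is proved in §§4.2–4.3.

**Lemma 4.2.** *Given a finite group $\Gamma\le\mathrm{GL}(W)$ over $\mathbf Q$, we can compute in polynomial time a permutation action whose kernel centralises the centre of $\mathbf Q[Y]$ for every $Y\trianglelefteq\Gamma$.*

**Lemma 4.3.** *Given a finite group $X\le\mathrm{GL}_n(\mathbf Q)$, we can compute in polynomial time a permutation action of $X$ which is faithful if $X$ is almost simple.*

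### 4.1 Reduction to almost simple groups

*Proof of Lemma 4.2.* Let $E_1,E_2,\dots$ be the homogeneous components of the $\mathbf Q\Gamma$-module $\operatorname{End}(W)$. Taking adjoints with respect to an invariant positive definite form preserves each $E_i$. The unital algebra generated by $E_i$ is therefore semisimple.

Its centre $Z_i$ is a product of fields permuted by $\Gamma$, and an element of one of these fields has at most $\dim Z_i$ conjugates. Choose a $\mathbf Q$-basis of each field, and return the action on the union of the orbits of all these elements. The kernel centralises every $Z_i$.

Let $Z$ be the centre of $\mathbf Q[Y]$. It is a $\Gamma$-submodule, so $Z=\bigoplus_i(Z\cap E_i)$. If $Z\cap E_i\ne0$, then $Y$ acts trivially on $E_i$ by homogeneity. Thus $E_i$ commutes with $Z$, and $Z\cap E_i\subset Z_i$. ∎

*Proof of Proposition 4.1.* Let $W=\mathbf Q^n$. We return the disjoint union of the following actions.

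1. The action given by Lemma 4.2 for $W$.
2. For each homogeneous component $E$ of $\operatorname{End}(W)$, the action given by Lemma 4.2 for $E$. Let $N_E\trianglelefteq\Gamma$ be its kernel.
3. For each $E$ and each homogeneous component $E'$ of $E$ as an $N_E$-module, let $\Gamma'$ be the stabiliser of $E'$. Apply Lemma 4.3 to the image of $\Gamma'$ on $E'$, and induce the resulting action to $\Gamma$.

We find $\mathbf Q[N_E]$ by spinning, and $|\Gamma:\Gamma'|\le n^2$. The construction thus takes polynomial time. The first action deals with abelian normal subgroups.

Let $M=T_1\times\dots\times T_k$ be a non-abelian minimal normal subgroup with simple factors $T_i$. Let $P_i$ be the sum of the non-trivial simple $T_i$-submodules of $\mathbf Q[T_i]\subset\operatorname{End}(W)$ under conjugation. Then $P_i\ne0$, and $\mathrm C_\Gamma(T_i)$ acts trivially on $P_i$. The sum of the $P_i$ is direct and $\Gamma$-invariant.

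Choose a component $E$ meeting this sum. Then $E$ embeds into a direct power of $\bigoplus P_i$. It follows that $E=\bigoplus_i[E,T_i]$, and that $\mathrm C_\Gamma(T_i)$ acts trivially on $[E,T_i]$. The projection onto $[E,T_i]$ is $1-|T_i|^{-1}\sum_{t\in T_i}t$, which is central in $\mathbf Q[M]\subset\operatorname{End}(E)$.

If $M\not\le N_E$, we are done. Otherwise, these projections are central in $\mathbf Q[N_E]$ by Lemma 4.2. Each $E'$ then lies in some $[E,T_i]$. Its stabiliser $\Gamma'$ contains and normalises $T_i$, and $T_i$ acts faithfully on $E'$. The kernel of $\Gamma'$ on $E'$ is therefore $\mathrm C_{\Gamma'}(T_i)$. The image is almost simple, so $T_i$ acts non-trivially in step 3. ∎

### 4.2 Classical groups of large rank

Let $T$ be a finite simple classical group of large rank over $\mathbf F_q$, of characteristic $p$. For $p=2$, we regard odd-dimensional orthogonal groups as symplectic. Let $\mathcal N=F^e$ be the natural projective representation, where $F=\mathbf F_{q^2}$ in the unitary case and $F=\mathbf F_q$ otherwise. Then $T$ acts on the $\mathbf F_q$-algebra $A=\operatorname{End}_F(\mathcal N)$.

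Put $\mathfrak a=A$ in the linear case. Otherwise put $\mathfrak a=\{a-a^*:a\in A\}$, where $*$ is the adjoint map of the form. Define
$$\mathfrak l=[\mathfrak a,\mathfrak a],\qquad \mathfrak m=\mathfrak l/(\mathfrak l\cap F\cdot1).$$
We use the following standard facts; see [His84] and [KlL90, §5.4].

- The Lie algebra $\mathfrak l$ is perfect, and $\mathfrak m$ is an absolutely simple $\mathbf F_qT$-module.
- Let $\mathbf G$ be the associated simply connected algebraic group. The only non-trivial composition factors of $\operatorname{Lie}(\mathbf G)$ are $\mathfrak m\otimes\bar{\mathbf F}_p$ and, for symplectic groups with $p=2$, a Frobenius twist of the natural module.

Moreover, $\mathfrak l$ generates $A$ as an $\mathbf F_q$-algebra whenever $e\ge10$. Indeed, over $\bar{\mathbf F}_p$ it contains the root vectors of the relevant type, or those of type $D$ in the symplectic case with $p=2$. These act irreducibly on the natural module, so the density theorem applies. In the unitary case, $A$ becomes a product of two matrix algebras. They belong to the natural module of $\mathfrak{sl}_e$ and its dual, which are not isomorphic.

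Locating the adjoint module inside an endomorphism algebra, as in (1) below, is an idea used by Ryba [Ryb07]. Parts (2) and (3) will let us recover $A$ from $\mathfrak m$ by exhaustive search.

**Lemma 4.4.** *There are absolute constants $\kappa,\kappa'$ such that the following hold for $T$ of sufficiently large rank, where $P=\bigoplus_{j=0}^{\kappa}\mathfrak m^{\otimes2j}$.*

1. *If $Y$ is a faithful $\bar{\mathbf F}_pT$-module, then $\operatorname{End}(Y)$ has a composition factor which is a Galois conjugate of $\mathfrak m$ or, if $T$ is symplectic and $p=2$, possibly of $\mathcal N$.*
2. *There is an epimorphism $\pi\colon P\to A$ of $\mathbf F_qT$-modules.*
3. *The spaces of $T$-invariant bilinear and trilinear forms on $P$ have dimension at most $\kappa'$ over $\mathbf F_q$.*

*Proof.* (1) The module $Y$ has a non-trivial composition factor. By Steinberg's theorems, this factor is a tensor product of Frobenius twists of restricted simple $\mathbf G$-modules. Hence a twist of $\operatorname{End}(L)$ is a subquotient of $\operatorname{End}(Y)$ for some non-trivial restricted simple module $L$.

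By Curtis's theorem [Jan03, II.3.15], $\operatorname{Lie}(\mathbf G)$ acts irreducibly on $L$. Its image in $\operatorname{End}(L)$ is thus not scalar, and by Schur's lemma it is not centralised by $\mathbf G$. Since $\mathbf G$ is perfect, this image has a non-trivial composition factor.

(2) Write $\mathcal N=\mathcal N_0\oplus\mathcal N_1\oplus\dots\oplus\mathcal N_h$, where $\dim\mathcal N_0\le2$ and the other summands are planes. If there is a form, take the sum to be orthogonal and the planes to be hyperbolic. For $J\subset\{1,\dots,h\}$, define $A_J\subset A$, $\mathfrak a_J$ and $\mathfrak l_J$ from the space $\mathcal N_0\oplus\bigoplus_{j\in J}\mathcal N_j$.

The $A_J$ with $|J|=5$ span $A$. Each has bounded dimension and is generated by $\mathfrak l_J$. Hence products of at most $\kappa$ elements of $\mathfrak l$ span $A$, for an absolute constant $\kappa$. Since scalars are central, the commutator gives a well-defined map $\mathfrak m\otimes\mathfrak m\to\mathfrak l$. It is onto because $\mathfrak l$ is perfect. We may thus take
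$$\pi(x_1\otimes\dots\otimes x_{2j})=[x_1,x_2]\cdots[x_{2j-1},x_{2j}].$$

(3) The $\mathfrak a_J$ with $|J|=2$ span $\mathfrak a$, so the $\mathfrak l_J$ with $|J|=4$ span $\mathfrak l$. The group $T$ contains $\mathrm{Alt}(h)$ permuting the planes. If $h\ge4k+2$, any $k$ subsets of size $4$ can be moved simultaneously into $I=\{1,\dots,4k\}$. An invariant $k$-linear form on $\mathfrak m$ is therefore determined by its values on the image of $\mathfrak l_I$. For $k\le6\kappa$, this image has bounded dimension. ∎

### 4.3 Proof of Lemma 4.3

We may assume that $X\le\mathrm{GL}_n(\mathbf Z)$. Write $W=\mathbf Z^n$. We describe polynomially many attempts, each run with a polynomial time limit. An attempt produces a vector in an explicitly given $X$-module and enumerates its orbit, giving up after $n^c$ points. We return the union of the completed orbits. This is an action of $X$ whether or not $X$ is almost simple.

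Let $X$ be almost simple with socle $T$. It suffices to show that some attempt yields an orbit on which $T$ acts non-trivially.

**Small groups.** The first attempt is the orbit of the identity matrix under right multiplication. By (F5), it succeeds unless $T$ is alternating of large degree or classical of large rank. Here "large" can be any fixed bound, at the cost of increasing $c$.

**Alternating groups.** Let $T=\mathrm{Alt}(m)$ with $m$ large, so that $m\le n+1$. Let $X_j$ be the pointwise stabiliser in $X$ of $j$ letters.

By the branching rule, a Specht module $S^\lambda$ of dimension greater than one has at least two constituents on $\mathrm{Sym}(m-2)$. If $\lambda$ is self-conjugate, it has at least four on $\mathrm{Sym}(m-4)$, counted with multiplicity. Every faithful simple $\mathbf CX$-module is therefore reducible on $X_4$.

It follows that $\operatorname{End}(W\otimes\mathbf C)$ has a non-trivial constituent with a non-zero $X_4$-fixed vector. By Young's rule, this constituent is the restriction of some $S^\mu$ with $m-4\le\mu_1<m$. As $\mu$ is not rectangular, $S^\mu$ is reducible on $X_1$. By the same argument, $\operatorname{End}(S^\mu)$ contains the deleted permutation module of dimension $m-1$.

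Choose a prime $\ell$ with $n+1<\ell\le2n+2$. It does not divide $|X|$. Some composition factor $Y$ of $\operatorname{End}(\operatorname{End}(W/\ell W))$ thus satisfies $Y\oplus\mathbf F_\ell\cong\mathbf F_\ell^m$. The invariant bilinear multiplications on this module form a space of dimension $5$, the number of orbits of $X$ on triples of letters.

Try each composition factor, and each of the $\ell^5$ multiplications if the space has this dimension. One attempt finds the coordinatewise product. A primitive idempotent for that product has an orbit of length $m$.

**Classical groups.** Let $T$ be as in §4.2. By (F5), both $q^e$ and $|X:T|$ are polynomially bounded in $n$. In particular, we can try every possible $q$.

We first find a non-trivial element of $T$. The normal closure of any $1\ne x\in X$ is non-abelian. Hence, among conjugates of $x$ which span the same space of matrices as its conjugacy class, there is one that does not commute with $x$. Replace $x$ by their commutator. Since $X/T$ has derived length at most $3$, three such steps give $1\ne x\in T$. By spinning, we can now compute $T$-fixed vectors, $T$-composition factors and $T$-homomorphisms within given $X$-modules.

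The kernel of reduction modulo $p$ is a $p$-group, so $T$ acts faithfully on $W/pW$. By Lemma 4.4(1) and Clifford's theorem, some composition factor $Y$ of the $\mathbf F_qX$-module $\operatorname{End}(W/pW)\otimes\mathbf F_q$ has a $T$-quotient isomorphic to $\mathfrak m$ or $\mathcal N$. Here we have replaced $\mathcal N$ by a Galois conjugate if necessary. Try each $Y$ and each of its $T$-composition factors, together with one epimorphism from $Y$ onto that factor.

If the quotient is $\mathcal N$, pull back a non-zero linear form to $Y$. Its $T$-orbit is non-trivial and has length less than $q^e$. Its $X$-orbit thus has polynomial length.

Suppose that the quotient is $\mathfrak m$. Form $P$ as in Lemma 4.4. Try all pairs $(\beta,\gamma)$ of a $T$-invariant bilinear form and a $T$-invariant trilinear form on $P$; there are at most $q^{2\kappa'}$ pairs. Let $\tau\colon A\to\mathbf F_q$ be the matrix trace followed by the field trace. One of the pairs is
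$$\beta(x,y)=\tau\bigl(\pi(x)\pi(y)\bigr),\qquad \gamma(x,y,z)=\tau\bigl(\pi(x)\pi(y)\pi(z)\bigr).$$
The trace form of $A$ is non-degenerate, so $\operatorname{rad}\beta=\ker\pi$. The rule $\beta(xy,z)=\gamma(x,y,z)$ then turns $P/\operatorname{rad}\beta$ into an algebra which is $T$-equivariantly isomorphic to $A$.

Compute a primitive idempotent $\varepsilon$ of this algebra. It corresponds to a matrix of rank one, so its $T$-orbit has length between $2$ and $|F|^{2e}$. The same is true of the linear form $\beta(\varepsilon,\cdot)$ on $P$. Pull this form back to the $X$-module $\bigoplus_{j\le\kappa}Y^{\otimes2j}$. Its $X$-orbit has length at most $|X:T|\,|F|^{2e}$, and $T$ acts non-trivially on it. ∎

## 5 Primitive actions of small degree

**Proposition 5.1.** *Given a finite group $\Gamma\le\mathrm{GL}_n(\mathbf Q)$ and $r\ge2$, we can compute a list of primitive actions of $\Gamma$ of degree $r$ which includes every faithful one up to equivalence. The running time is polynomial in $r$ and the input length.*

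The proof follows the description of maximal subgroups by Aschbacher and Scott [AS85] and Kovács [Kov86], which also underlies the practical algorithm in [CH04]. Bounded generation of maximal subgroups is used for a similar enumeration in [Skr18].

**Lemma 5.2.** *Given a non-abelian simple group $T\le\mathrm{Sym}(\nu)$, we can list subgroups of $T$, in time polynomial in $r$ and the input length, with the following property. If $H$ is a core-free maximal subgroup of index at most $r$ in an almost simple group with socle $T$, then some $T$-conjugate of $H\cap T$ is listed.*

*Proof.* Fix a large constant $c$. If $|T|\le\max(r,\nu)^c$, list all $4$-generated subgroups and apply (F4).

Otherwise, $T$ is alternating of large degree or classical of large rank, by (F5). Liebeck [Lie84] showed that an almost simple primitive group of degree $r$ has order less than $r^9$ unless it is alternating or symmetric acting on subsets or partitions, or classical in a subspace action. Thus $H\cap T$ is the stabiliser of one of the following objects; see [KlL90, §4.1] for the classical cases.

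- A subset, or a partition into parts of equal size.
- A totally singular or non-degenerate subspace of the natural module (any subspace in the linear case).
- In the linear case, a pair of nested or complementary subspaces of complementary dimensions.
- For $p=2$, a non-singular point of an orthogonal space, or a quadratic form polarising to a symplectic form.

Kantor's polynomial-time algorithm [Kan85] constructs the natural action of a simple permutation group of order at least $\nu^9$; see also [KLM99]. In the classical case it provides the vector space, which has polynomially many vectors, and the form. By Witt's theorem, we can write down polynomially many objects representing all $T$-orbits of the kinds above. Enumerate their orbits, abandoning those with more than $r$ points, and list the stabilisers. ∎

*Proof of Proposition 5.1.* We describe the algorithm assuming that $\Gamma$ has a faithful primitive action on a set $\Omega$ of size $r$, with point stabiliser $H$. On other inputs, we abandon any step which fails or exceeds its time bound. We keep only those constructed actions which are primitive of degree $r$.

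Apply Proposition 4.1. If the socle of $\Gamma$ is non-abelian, the resulting action is faithful. If the socle is abelian, then it is self-centralising, so the kernel is trivial or equals the socle.

**Abelian socle.** We can list the $r$ elements of the socle $M$, starting either from normal generators of the kernel or from the faithful permutation group. The group $\Gamma/M$ acts faithfully on $M$ by conjugation. Compute a presentation of it on the images of the given generators $g_1,\dots,g_s$, and check that the relators evaluate into $M$.

Complements of $M$ correspond to tuples $(m_i)\in M^s$ such that the $g_im_i^{-1}$ satisfy all relators. This is a system of affine-linear equations over the prime field of $M$. By (F1), it has at most $r^2$ solutions. For each solution, $g_i$ acts on the cosets of the complement, identified with $M$, by $x\mapsto x^{g_i}m_i$.

From now on, $\Gamma$ is given as a permutation group, and $M=T_1\times\dots\times T_k$ is a non-abelian minimal normal subgroup. Since $\Gamma=HM$, the group $H$ permutes the $T_i$ transitively. The projections of $H\cap M$ to the $T_i$ are therefore all surjective or all proper. We run the procedures for both cases.

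**Surjective projections.** By Scott's lemma, $H\cap M=D_1\times\dots\times D_j$, where the $D_i\cong T_1$ are diagonal subgroups. Their supports form a $\Gamma$-invariant partition of $\{1,\dots,k\}$ into parts of size at least two. Hence $|M|\le r^2$.

By (F4), we can run through all possibilities for $D_1$. For each image of its support under $\Gamma$, choose one element $g$ producing that image. Let $D$ be the product of the groups $D_1^g$. For the correct $D_1$, the factorisation $\Gamma=HM$ and the disjointness of the supports show that $D$ is $M$-conjugate to $H\cap M$. As $H=\mathrm N_\Gamma(H\cap M)$, the action on the conjugates of $D$ is equivalent to $\Omega$.

**Proper projections.** Let $R_i<T_i$ be the projections. Their product is normalised by $H$, so it equals $H\cap M$ by maximality. As an $M$-set, $\Omega$ is thus the product of the coset spaces of the $R_i$.

Put $T=T_1$ and $X=\mathrm N_\Gamma(T)$. Let $\Delta$ be the $X$-set of orbits of $T_2\cdots T_k$ on $\Omega$. Sending $\omega$ to the function which maps $g$ to the orbit of $\omega g$ gives an isomorphism of $\Gamma$-sets
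$$\Omega\cong\{f\colon\Gamma\to\Delta\ :\ f(gx)=f(g)x\text{ for all }g\in\Gamma,\ x\in X\}.$$
Indeed, the values on a left transversal of $X$ record the $k$ coordinates of $\omega$. We can therefore construct $\Omega$ from $\Delta$. A proper non-trivial quotient of $\Delta$ would give one of $\Omega$, so $X$ is primitive on $\Delta$. Moreover, $T$ acts faithfully on $\Delta$ and $|\Delta|\le r$.

Let $Q$ be the kernel of $X$ on $\Delta$. If $Q=\mathrm C_X(T)$, then $X/Q$ is almost simple and $R_1\ne1$. In this case, $\Delta$ is equivalent to the $X$-class of $R_1$, which we find using Lemma 5.2.

Otherwise, $X/Q$ has a second minimal normal subgroup $T'\cong T$. Then $|T|=|\Delta|$ and $Q=\mathrm C_X(T)\cap\mathrm C_X(T')$. Up to $X$-isomorphism, $T'$ occurs in any chief series of $X$. Try each factor of order $|T|$ in one such series, and realise $X/Q$ by its conjugation action on the disjoint union of $T$ and $T'$. The socle of $X/Q$ has order at most $r^2$. A point stabiliser for $\Delta$ is the normaliser of a diagonal subgroup of this socle. We find it by trying all $2$-generated subgroups. ∎

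## 6 Testing primitivity over number fields

**Theorem 6.1.** *Let a number field $K$ and finitely many generators of $G\le\mathrm{GL}_d(K)$ be given.*

1. *In polynomial time with an oracle for factoring integers, we can decide whether $G$ is irreducible and, if so, whether it is primitive. For irreducible $G$, we can also list all stabilisers of blocks of coarsest systems of imprimitivity.*
2. *If $G$ is finite or absolutely irreducible, then no oracle is needed.*
3. *If $G$ is absolutely irreducible, then in polynomial time and without an oracle we can list all coarsest systems over $K$, and decide whether $G$ is primitive over $\mathbf C$.*

The irreducibility test is known [IR93]. Write $V=K^d$. The following lemma reduces the search for block stabilisers to at most $d^2$ finite quotients of $G$, each given as a matrix group.

**Lemma 6.2.** *Let $L$ be $K$ or $\mathbf C$, and let $G$ be irreducible on $V\otimes_KL$. Let $N$ be the kernel of the action on the blocks of a coarsest system in $V\otimes_KL$. Then $N$ is the kernel of $G$ on some homogeneous component of the $\mathbf QG$-module $\operatorname{End}_K(V)$.*

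*Proof.* The projections onto the blocks span a permutation module inside $\operatorname{End}_K(V)\otimes_KL$. Let $Y$ be a non-trivial simple submodule of it. A normal subgroup properly containing $N$ is transitive on the blocks. It therefore fixes only the scalars in this permutation module. Hence the kernel of $G$ on $Y$ is $N$.

The module $\operatorname{End}_K(V)$ is semisimple over $KG$, and therefore over $\mathbf QG$. Its homogeneous components over $\mathbf QG$ are $K$-subspaces. For one of them, say $W$, the module $Y$ embeds into $W\otimes_KL$. The image of $\mathbf QG$ in $\operatorname{End}_{\mathbf Q}(W)$ is a simple algebra, so it acts faithfully on $Y$. Thus $W$ and $Y$ have the same kernel in $G$. ∎

*Proof of Theorem 6.1.* Let $A$ be a simple $K$-algebra with centre $Z$, degree $k$ and index $m$. Its simple module has $K$-dimension
$$\delta(A)=km\,|Z:K|.$$
By Lemma 2.1, we can compute $\delta(A)$ using the oracle. No oracle is needed if $A$ is a component of the enveloping algebra of a finite subgroup of $\mathrm{GL}_d(K)$. The group $G$ is irreducible if and only if $K[G]$ is simple and $\delta(K[G])=d$. It is absolutely irreducible if and only if $\dim_KK[G]=d^2$.

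For irreducible $G$, proceed as follows.

1. Compute the homogeneous components of the $\mathbf QG$-module $\operatorname{End}_K(V)$. Keep those on which $G$ induces a finite group.
2. For each of these finite groups and each divisor $r>1$ of $d$, apply Proposition 5.1. Collect the stabilisers $H\le G$ of all points in the resulting actions.
3. For each $H$, compute the simple components of $K[H]$ from Schreier generators. Retain $H$ if $\delta(A)=d/|G:H|$ for some component $A$.

Schreier generators are words of length less than $2d$, so all steps take polynomial time even if $G$ is infinite. By Lemma 6.2, step 2 finds every block stabiliser of a coarsest system. Every subgroup found is maximal. By Lemma 3.2(1), step 3 retains precisely the block stabilisers. Thus $G$ is primitive if and only if nothing is retained.

Let $G$ be absolutely irreducible. By Lemma 3.2, the blocks with stabiliser $H$ are exactly the homogeneous components of the $KH$-module $V$ of dimension $d/|G:H|$. We compute these and their translates directly, without using indices.

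Finally, by Lemma 6.2, step 2 also finds all block stabilisers of coarsest systems over $\mathbf C$. The dimensions of the simple $\mathbf CH$-submodules of $V\otimes_K\mathbf C$ are the degrees of the simple components of $K[H]$. Hence $G$ is imprimitive over $\mathbf C$ if and only if, for some $H$ from step 2, one of these degrees equals $d/|G:H|$. ∎

**Remark 6.3.** If $G$ is imprimitive but not absolutely irreducible, the algorithm returns a subgroup $H$ and a component $A$ of $K[H]$ such that every simple submodule of $VA$ is a block. Such a submodule can be found by a terminating search, but we do not claim that it can be found in polynomial time. By Proposition 7.2, this task includes finding zero divisors in split quaternion algebras.

## 7 Applications

### 7.1 Reduction to a primitive group

**Corollary 7.1.** *Let $K$ be a number field and let $G\le\mathrm{GL}_d(K)$ be finitely generated and absolutely irreducible. In polynomial time, we can find a subgroup $H$ of finite index and a $KH$-submodule $U$ of $V=K^d$ such that $V$ is induced from $U$ and $H$ acts primitively on $U$.*

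*Proof.* Start with $(H,U)=(G,V)$. By Lemma 3.2, $H$ is absolutely irreducible on $U$ at every stage. If it is imprimitive on $U$, use Theorem 6.1 to pass to a block and its stabiliser. This happens at most $\log_2d$ times.

It remains to prevent the matrix entries from growing between rounds. Store each new $H$ by the action of the original generators of $G$ on its at most $d$ cosets, and recompute its Schreier generators from these. Store $U$ by its reduced echelon basis. By Lemma 3.2(2), $U$ is a homogeneous component of $V$ as a $KH$-module. The size of this basis is therefore bounded by a fixed polynomial in the original input length. ∎

### 7.2 Infinite nilpotent groups

No polynomial-time algorithm is known for deciding whether a rational quaternion algebra splits. Under the generalised Riemann hypothesis, Rónyai [Rón87] gave a randomised polynomial-time reduction of quadratic residuosity to this problem. We show that the problem already arises when the finiteness assumption of [Ros11] is dropped.

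**Proposition 7.2.** *Given non-zero integers $a,b$, we can construct in polynomial time an irreducible nilpotent group $G\le\mathrm{GL}_4(\mathbf Q)$ of class $2$ which is imprimitive if and only if $A=(a,b)_{\mathbf Q}$ splits. Any block of $G$ yields a zero divisor in $A$.*

*Proof.* Choose a prime $p\equiv3\bmod4$ not dividing $ab$; there is one with $p=O(\log|2ab|)$. The standard order of $A$ reduces modulo $p$ to $\mathrm M_2(\mathbf F_p)\cong(-1,-1)_{\mathbf F_p}$. A search modulo $p$, followed by one orthogonalisation step, gives anticommuting integral pure quaternions $u,v$ with
$$\alpha:=u^2\equiv-1,\qquad\beta:=v^2\equiv-1\pmod p.$$
The squaring form on pure quaternions is non-degenerate and isotropic modulo $p$. A search modulo $p^2$ thus gives a pure quaternion $z$ such that $p$ divides $\gamma:=z^2$ exactly once.

Let $G\le\mathrm{GL}(A)$ be generated by right multiplication by $u$ and $v$ and left multiplication by $z$. Then $G$ is nilpotent of class $2$. Its enveloping algebra is $A\otimes\mathbf Q(z)=\operatorname{End}_{\mathbf Q(z)}(A)$, so $G$ is irreducible.

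A primitive nilpotent permutation group has prime degree, so every coarsest system has two blocks. Their stabiliser contains the scalars of $G$, and $G$ modulo its scalars is elementary abelian of order $8$. There are thus seven candidates for the stabiliser. Their enveloping algebras are
$$\mathbf Q(\sqrt\gamma,\sqrt x)\ \ (x=\alpha,\beta,-\alpha\beta),\qquad(\alpha\gamma,\beta),\quad(\alpha,\beta\gamma),\quad(\alpha\gamma,\beta\gamma),\quad(\alpha,\beta).$$
The integers $\alpha$, $\beta$ and $-\alpha\beta$ are non-squares modulo $p$. The first three algebras are therefore fields of degree $4$, and the next three are ramified at $p$. These six algebras act irreducibly on $\mathbf Q^4$. The last one is $A$, acting by right multiplication. By Lemma 3.2, $G$ is imprimitive if and only if $A$ has a right ideal of dimension $2$.

Any system can be merged into one with two blocks. These blocks are proper right ideals of $A$, so their non-zero elements are zero divisors. ∎

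## References

- [AG84] M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, *J. Algebra* 90 (1984).
- [AS85] M. Aschbacher and L. Scott, Maximal subgroups of finite groups, *J. Algebra* 92 (1985).
- [BBR93] L. Babai, R. Beals and D. Rockmore, Deciding finiteness of matrix groups in deterministic polynomial time, *Proc. ISSAC* (1993).
- [Bea99] R. Beals, Algorithms for matrix groups and the Tits alternative, *J. Comput. System Sci.* 58 (1999).
- [BB93] R. Beals and L. Babai, Las Vegas algorithms for matrix groups, *Proc. FOCS* (1993).
- [BLS13] T. Burness, M. Liebeck and A. Shalev, Generation and random generation: from simple groups to maximal subgroups, *Adv. Math.* 248 (2013).
- [CH04] J. Cannon and D. Holt, Computing maximal subgroups of finite groups, *J. Symbolic Comput.* 37 (2004).
- [DF06] A. Detinko and D. Flannery, Computing in nilpotent matrix groups, *LMS J. Comput. Math.* 9 (2006).
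- [DF19] A. Detinko and D. Flannery, Linear groups and computation, *Expo. Math.* 37 (2019).
- [FR85] K. Friedl and L. Rónyai, Polynomial time solutions of some problems in computational algebra, *Proc. STOC* (1985).
- [GPRV18] S. Glasby, C. Praeger, K. Rosa and G. Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, *J. Lond. Math. Soc.* 98 (2018).
- [His84] G. Hiss, Die adjungierten Darstellungen der Chevalley-Gruppen, *Arch. Math.* 42 (1984).
- [HLOR96] D. Holt, C. Leedham-Green, E. O'Brien and S. Rees, Testing matrix groups for primitivity, *J. Algebra* 184 (1996).
- [IR93] G. Ivanyos and L. Rónyai, Finding maximal orders in semisimple algebras over $\mathbf Q$, *Comput. Complexity* 3 (1993).
- [Jan03] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., AMS, 2003.
- [Kan85] W. Kantor, Sylow's theorem in polynomial time, *J. Comput. System Sci.* 30 (1985).
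- [KaL90] W. Kantor and E. Luks, Computing in quotient groups, *Proc. STOC* (1990).
- [KLM99] W. Kantor, E. Luks and P. Mark, Sylow subgroups in parallel, *J. Algorithms* 31 (1999).
- [KlL90] P. Kleidman and M. Liebeck, *The subgroup structure of the finite classical groups*, Cambridge, 1990.
- [KoL21] M. Korhonen and C. H. Li, Systems of imprimitivity for wreath products, arXiv:2105.03080.
- [Kov86] L. G. Kovács, Maximal subgroups in composite finite groups, *J. Algebra* 99 (1986).
- [LS74] V. Landazuri and G. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974).
- [Lie84] M. Liebeck, On minimal degrees and base sizes of primitive permutation groups, *Arch. Math.* 43 (1984).
- [LPS07] M. Liebeck, L. Pyber and A. Shalev, On a conjecture of G. E. Wall, *J. Algebra* 317 (2007).
- [LMS19] A. Lucchini, M. Moscatiello and P. Spiga, A polynomial bound for the number of maximal systems of imprimitivity of a finite transitive permutation group, arXiv:1907.08477.
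- [NS09] G. Nebe and A. Steel, Recognition of division algebras, *J. Algebra* 322 (2009).
- [Rei75] I. Reiner, *Maximal orders*, Academic Press, 1975.
- [Rón87] L. Rónyai, Simple algebras are difficult, *Proc. STOC* (1987).
- [Rón90] L. Rónyai, Computing the structure of finite algebras, *J. Symbolic Comput.* 9 (1990).
- [Ros11] T. Rossmann, Primitivity testing of finite nilpotent linear groups, *LMS J. Comput. Math.* 14 (2011).
- [Ros15] T. Rossmann, Primitive finite nilpotent linear groups over number fields, arXiv preprint, June 2015.
- [Ryb07] A. Ryba, Identification of matrix generators of a Chevalley group, *J. Algebra* 309 (2007).
- [Ser03] Á. Seress, *Permutation group algorithms*, Cambridge, 2003.
- [Skr18] S. Skresanov, Subgroups of minimal index in polynomial time, arXiv:1807.11773.
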